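\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[shortlabels]{enumitem}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathscr P}
\newcommand{\A}{\mathscr A}
\newcommand{\F}{\mathscr F}
\newcommand{\hA}{\widehat{\mathcal A}}
\newcommand{\hL}{\widehat{\mathcal L}}
\newcommand{\bL}{\mathbf L}
\newcommand{\bP}{\mathbf P}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\dist}{\mathsf d}
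\newcommand{\eps}{\varepsilon}
\newcommand{\EM}{\mathrm{em}}
\newcommand{\ucp}[1]{\left|#1\right|_{\mathrm{ucp}}}
\renewcommand{\paragraph}[1]{\medskip\emph{#1}.\quad}

\begin{document}

\title[The Dean--Kawasaki equation with singular drift]{Well-Posedness, Fragmentation, and Flexibility\\ for the Dean--Kawasaki Equation\\ with Singular Drift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Dean--Kawasaki equation with singular drift and space-time white noise under three readings of its drift:
\begin{enumerate}[$(1)$]
\item against test functions that detect the masses of atoms;
\item as a distribution;
\item as a principal value.
\end{enumerate}

In case (1) we prove uniqueness among all solutions, from every purely atomic measure, for every generator with a well-posed martingale problem. We also give a necessary and sufficient condition for existence. Symmetry, ultracontractivity, polarity of points and stationarity are not needed.

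In case (2), on manifolds of dimension $d\ge2$, we classify the solutions: they are systems of massive particles that may split and never merge. We determine the admissible initial data, and show that the free massive system is the only solution continuous in the weak atomic topology.

In case (3) we show on the torus that both atomicity and uniqueness fail.
\end{abstract}

\maketitle
\tableofcontents

\section*{Preface}
A free massive system consists of independent particles of total mass one, each running a given Markov process at a speed inverse to its mass. L.~Dello Schiavo \cite{DS24} identified its empirical measure as a solution of a Dean--Kawasaki equation with singular drift. He proved uniqueness within a class of processes tied to a reversible reference measure.

We ask for \emph{all} solutions, from \emph{every} initial measure. The answer depends on the meaning given to the drift, which is a sum over the atoms of the solution and may diverge. With the test functions of \cite{DS24}, uniqueness holds under the weakest possible hypothesis on the driving process. With ordinary test functions it never holds in dimension $d\ge2$, and the only obstruction is that particles may break apart. If the sum is allowed to converge conditionally, the equation no longer determines the motion of the particles.

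\section{Introduction}
Let $L$ be a Markov generator on a space $M$, with transpose $L'$. Let $\PP$ be the space of Borel probability measures on $M$, with the narrow topology. We write $x\in\eta$ if $x$ is an atom of $\eta\in\PP$, and set
\[
N_\eta:=\sum_{x\in\eta}\delta_x,\qquad H(\eta):=\sum_{x\in\eta}\eta\{x\}^2 .
\]
Our subject is the equation
\begin{equation}\label{eq:DK}
\mathrm d\mu_t=\operatorname{div}\big(\sqrt{2\mu_t}\,\xi\big)+L'N_{\mu_t}\dd t ,
\end{equation}
where $\xi$ is a vector-valued space-time white noise. It is always understood as a martingale problem.

\subsection{Free massive systems}
\begin{assumption}[Setting]\label{a:general}
$M$ is a locally compact Polish space, $\A_0$ is a dense subalgebra of $C_0(M)$, and $\A:=\A_0+\R\one$. The operator $L\colon\A\to C_0(M)$ is linear with $L\one=0$, and its martingale problem is well posed. That is, it is solved from every point by a conservative c\`adl\`ag Markov process $W$ with Borel transition function $P_t$, and every progressively measurable $M$-valued solution has the finite-dimensional distributions of $W$ with the same initial law.
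\end{assumption}

We write a purely atomic $\eta\in\PP$ as $\sum_is_i\delta_{x_i}$, with finitely or infinitely many distinct points $x_i$ and masses $s_1\ge s_2\ge\dots>0$. The \emph{free massive system} started at $\eta$ is
\[
\mu_t=\sum_is_i\,\delta_{X^i_t},\qquad X^i_t:=W^i_{t/s_i},
\]
where the $W^i$ are independent copies of $W$ started at $x_i$.

\subsection{The mass-resolved problem}
Following \cite{DS22,DS24}, let $\hA$ be the algebra of polynomials in the functions
\[
(\varphi\otimes f)^\star(\eta):=\sum_{x\in\eta}\eta\{x\}\,\varphi(\eta\{x\})\,f(x),\qquad\varphi\in C_c((0,1]),\quad f\in\A .
\]
Each such polynomial $u$ involves only a bounded number of heaviest atoms. Freezing their masses, we may write $u(\eta)=U_s(x_1,\dots,x_n)$ with $U_s\in\A^{\otimes n}$. We set
\[
\hL u(\eta):=\bL^sU_s(x_1,\dots,x_n),\qquad\bL^s:=\sum_{i\le n}s_i^{-1}L_i ,
\]
where $L_i$ acts in the $i$-th variable. A \emph{mass-resolved solution} of \eqref{eq:DK} is a progressively measurable $\PP$-valued process, on any filtered probability space, such that $u(\mu_t)-\int_0^t\hL u(\mu_r)\dd r$ is a martingale for every polynomial $u$.

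In \cite[Thm.~1.7, \S4.1.3]{DS24} this problem is solved for symmetric ultracontractive diffusions whose diagonal is polar. The masses there form an infinite, strictly decreasing sequence. Uniqueness is proved among sub-stationary processes with initial law equivalent to a reversible measure, and up to exceptional sets of starting points. For a related equation with moving masses, Dello Schiavo and G.E.~Sodini \cite{DSS26} prove uniqueness among processes whose marginals have square-integrable densities.

\subsubsection{Main results I: well-posedness}
\begin{theorem}[See \S\ref{s:free}]\label{t:A}
Under Assumption~\ref{a:general}, let $\eta=\sum_is_i\delta_{x_i}$ be purely atomic. A mass-resolved solution started at $\eta$ exists if and only if
\begin{equation}\label{eq:NC}
P_{t/s_i}(x_i,\cdot)\text{ and }P_{t/s_j}(x_j,\cdot)\text{ have no common atom},\qquad t>0,\ i\ne j .
\end{equation}
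Every such solution has the finite-dimensional distributions of the free massive system started at $\eta$.
\end{theorem}

The hypotheses are necessary. If $X$ solves the martingale problem for $L$, then $\delta_X$ is a mass-resolved solution, so uniqueness for $L$ is needed. The test functions do not see the atomless part of a measure, so $\eta$ has to be purely atomic.

The theorem contains the setting of \cite{DS24}; see Remark~\ref{r:compare}. It also covers non-symmetric and transient noises, equal masses, and Brownian motion in dimension one, where particles do collide.

The same argument extends the essential self-adjointness in \cite[Thm.~3.15]{DS24}. Let $\pi$ be a law on non-increasing non-negative sequences with sum one. Let $\mathcal Q_\pi$ be the law of $\sum_is_i\delta_{x_i}$ for $(s,x)\sim\pi\otimes\nu^{\otimes\N}$.

\begin{corollary}[See \S\ref{ss:esa}]\label{c:esa}
Under Assumption~\ref{a:general}, let $W$ be reversible for an atomless $\nu\in\PP$, and let $(L,\A)$ be essentially self-adjoint on $L^2(\nu)$. Then, for every $\pi$, the operator $(\hL,\hA)$ is essentially self-adjoint on $L^2(\mathcal Q_\pi)$. Its closure generates the semigroup of the free massive system.
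\end{corollary}

\subsection{Distributional solutions}
The mass-resolved problem builds in the conservation of each individual mass. The equation itself suggests a much weaker requirement, in which one tests only against functions on $M$.

\begin{assumption}[Manifolds]\label{a:manifold}
$M$ is a connected smooth Riemannian manifold without boundary, of dimension $d\ge2$. We take $\A_0=C_c^\infty(M)$ and $L=\Delta+V$ for a smooth vector field $V$. The diffusion generated by $L$ does not explode.
\end{assumption}

This implies Assumption~\ref{a:general}. We write $\Gamma(f,h):=\langle\nabla f,\nabla h\rangle$ and $\Gamma(f):=\Gamma(f,f)$. From now on filtrations satisfy the usual conditions.

\begin{definition}\label{d:dist}
A continuous adapted $\PP$-valued process $\mu$ is a \emph{distributional solution} of \eqref{eq:DK} if, almost surely,
\begin{equation}\label{eq:int}
\int_0^tN_{\mu_r}(K)\dd r<\infty\qquad\text{for all $t$ and all compact }K\subset M,
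\end{equation}
and if, for every $f\in C_c^\infty(M)$,
\begin{equation}\label{eq:mart}
M^f_t:=\mu_tf-\mu_0f-\int_0^tN_{\mu_r}(Lf)\dd r
\end{equation}
is a local martingale with $[M^f]_t=2\int_0^t\mu_r\Gamma(f)\dd r$.
\end{definition}

Condition \eqref{eq:int} gives the drift its meaning as a distribution. Solutions are not assumed to be atomic or Markov.

This is the notion used on the real line by V.~Konarovskyi and M.-K.~von Renesse. There the modified massive Arratia flow \cite{Kon17,KR19} is a solution started from Lebesgue measure on an interval. Further solutions, with both coalescence and fragmentation, are built in \cite{KR24}. For the original Dean--Kawasaki equation, with drift $\alpha L'\mu_t$, Konarovskyi, T.~Lehmann and von Renesse \cite{KLR19} proved that all solutions consist of finitely many particles of equal mass; see also \cite{ADZ26,KM24,MRZ24}. With no drift there are no solutions \cite{DSK25}. We know of no earlier classification for \eqref{eq:DK}.

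\subsubsection{Main results II: classification}
\begin{definition}\label{d:frag}
A \emph{fragmenting massive system} is a continuous adapted $\PP$-valued process $\mu$, together with continuous adapted $M$-valued processes $Y^1,Y^2,\dots$, with the following properties.
\begin{enumerate}[(F1)]
\item\label{F1} Almost surely, for all $t$, the measure $\mu_t$ is purely atomic and its set of atoms is $\{Y^i_t:i\in\N\}$. We set $m^i_t:=\mu_t\{Y^i_t\}$.
\item\label{F2} Almost surely, for all $r\le t$, the equality $Y^i_t=Y^j_t$ implies $Y^i_r=Y^j_r$, and the map $Y^i_t\mapsto Y^i_r$ pushes $\mu_t$ forward to $\mu_r$.
\item\label{F3} For $f,h\in C_c^\infty(M)$, the processes
\[
M^{i,f}_t:=f(Y^i_t)-f(Y^i_0)-\int_0^t\frac{Lf(Y^i_r)}{m^i_r}\dd r
\]
are local martingales, and
\[
[M^{i,f},M^{j,h}]_t=2\int_0^t\one_{\{Y^i_r=Y^j_r\}}\frac{\Gamma(f,h)(Y^i_r)}{m^i_r}\dd r .
\]
\end{enumerate}
\end{definition}

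So each atom diffuses at a speed inverse to its current mass, and distinct atoms have orthogonal noises. An atom may split according to any adapted rule. Its fragments share its mass and never meet again.

\begin{theorem}[See \S\ref{s:frag}]\label{t:B}
Under Assumption~\ref{a:manifold}, the laws of distributional solutions of \eqref{eq:DK} are exactly the laws of fragmenting massive systems satisfying \eqref{eq:int}. In particular, every solution is almost surely purely atomic at all times, including time zero.
\end{theorem}

Thus the modified massive Arratia flow has no counterpart solving \eqref{eq:DK} in dimension $d\ge2$. That flow also shows that the theorem fails for $d=1$.

\subsubsection{Main results III: existence and uniqueness}
A narrowly continuous path $\mu$ is continuous in the weak atomic topology if and only if $t\mapsto H(\mu_t)$ is continuous \cite[Lems.~2.1, 2.2]{EK94}.

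\begin{theorem}[See \S\ref{s:EU}]\label{t:C}
Under Assumption~\ref{a:manifold}, let $\eta\in\PP$.
\begin{enumerate}[$(i)$]
\item A distributional solution started at $\eta$ exists if and only if $\eta=\sum_is_i\delta_{x_i}$ is purely atomic and
\begin{equation}\label{eq:E}
\sum_is_i\int_0^{t/s_i}P_v(x_i,K)\dd v<\infty\qquad\text{for all $t$ and all compact }K .
\end{equation}
For purely atomic $\eta$, this condition
\begin{itemize}
\item always holds if $W$ is transient, as for $L=\Delta$ on $\R^d$ with $d\ge3$;
\item is equivalent to $\sum_is_i\log^+\frac1{s_i(1+|x_i|^2)}<\infty$ for $L=\Delta$ on $\R^2$;
\item holds on a closed manifold if and only if $\eta$ has finitely many atoms.
\end{itemize}
\item If a solution started at $\eta$ exists, then there are uncountably many with different laws, and the free massive system is one of them.
\item For a distributional solution $\mu$, with possibly random $\mu_0$, the following are equivalent:
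\begin{enumerate}[$(a)$]
\item given $\mu_0$, the process $\mu$ is the free massive system;
\item $\mu$ is almost surely continuous in the weak atomic topology;
\item $\E H(\mu_t)$ does not depend on $t$.
\end{enumerate}
In particular, every stationary solution is a mixture of free massive systems.
\end{enumerate}
\end{theorem}

For compactly supported $\eta$ on $\R^2$, the condition says that the masses have finite Shannon entropy.

\subsubsection{Main difficulties: finding the particles}
A distributional solution comes with no particles, and its atoms could a priori exchange mass, evaporate, or arrive from infinity. We first prove atomicity at almost every time. We then construct infinitely many tagged elements of mass, whose diffusivity $1/\mu_t\{x\}$ is unbounded and discontinuous. Two such elements cannot meet once they have separated, whatever their speeds, and this yields the genealogy.

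The use of an exchangeable sample comes from the particle representations of P.~Donnelly and T.G.~Kurtz \cite{DK99}. We build it from D.~Trevisan's superposition principle \cite{Tre16}, which D.~Lacker, M.~Shkolnikov and J.~Zhang \cite{LSZ23} used to lift stochastic Fokker--Planck equations. Recording the past in running integrals is a device from \cite{Kur98}.

\subsection{Principal values}
On a closed manifold, infinite free massive systems violate \eqref{eq:int}. It is natural to try to recover them by summing the drift in order of decreasing mass. Call a continuous adapted $\PP$-valued process $\mu$ a \emph{principal-value solution} if, for every test function $f$,
\[
\int_0^t\sum_{x:\,\mu_r\{x\}>\eps}Lf(x)\dd r
\]
converges as $\eps\downarrow0$, locally uniformly in probability (ucp), and if the martingale condition of Definition~\ref{d:dist} holds with this limit as the drift. Free massive systems are solutions in this sense. However, no analogue of Theorems~\ref{t:B} and~\ref{t:C}$(iii)$ holds.

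\subsubsection{Main results IV: flexibility}
\begin{theorem}[See \S\ref{s:PV}]\label{t:D}
Let $M=\T^d$ with $d\ge2$, and $L=\Delta$. Let $\eta\in\PP$ have infinitely many atoms, and let $n\in\N$. There is a principal-value solution started at $\eta$ such that
\begin{enumerate}[$(i)$]
\item all masses are constant, and the paths are continuous in the weak atomic topology;
\item the atomless part of $\eta$ and its $n$ heaviest atoms never move.
\end{enumerate}
\end{theorem}

The proof corrects the error in the equation by ever lighter and faster particles, in the spirit of J.~Nash's iteration \cite{Nas54}.

\subsection{Outlook}
Theorems~\ref{t:B} and~\ref{t:C} use the smooth structure of $M$. We do not prove them on general Dirichlet spaces, and we do not classify distributional solutions for $d=1$. Interacting systems are not considered here.

\section{Free massive systems: the mass-resolved problem}\label{s:free}
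We work under Assumption~\ref{a:general}. Let $\widehat M$ be the one-point compactification of $M$, with $\widehat M=M$ if $M$ is compact.

\subsection{Products}
We use two known results.
\begin{enumerate}[(K1)]
\item\label{K1} Let $E$ be a compact metric space. Let $A$ be a linear operator on $C(E)$ that satisfies the positive maximum principle, whose domain is a dense unital subalgebra, and with $A\one=0$. Suppose that a measurable family of probability measures satisfies the forward equation $\rho_tF=\rho_0F+\int_0^t\rho_rAF\dd r$ on that domain. Then the $\rho_t$ are the marginals of a solution of the martingale problem for $A$. See \cite{Kur11}, \cite[\S2]{Kur98}, and \cite[\S4.9]{EK86}.
\item\label{K2} Let $A_1,A_2$ act on bounded Borel functions on two Polish spaces, with $A_i\one=0$. If uniqueness holds for both martingale problems, then it holds for $f_1\otimes f_2\mapsto A_1f_1\otimes f_2+f_1\otimes A_2f_2$. See \cite[Thm.~4.10.1]{EK86}.
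\end{enumerate}

\begin{lemma}\label{l:forward}
If probability measures $\rho_t$ on $M^n$ solve the forward equation for $(\bL^s,\A^{\otimes n})$, then $\rho_t=\rho_0\bP^s_t$, where $\bP^s_t:=\bigotimes_{i\le n}P_{t/s_i}$.
\end{lemma}

\begin{proof}
Regard $\bL^s$ as an operator on $C(\widehat M^n)$. Independent time-changed copies of $W$, frozen if started at $\infty$, solve its martingale problem from every point. Hence it satisfies the positive maximum principle, and \ref{K1} gives a solution with marginals $\rho_t$. Since $\rho_t(M^n)=1$, this solution has an $M^n$-valued modification. By \ref{K2} it is distributed as the independent copies.
\end{proof}

Fix a mass sequence $s$, and let $\PP_s$ be the set of purely atomic measures with these masses. Call $n$ \emph{admissible} if $s_n>s_{n+1}$, where a finite sequence is padded with zeros. Let $G_n$ be the group of permutations of $\{1,\dots,n\}$ that preserve $s$. For $\eta\in\PP_s$, let $\Lambda_n(\eta)$ be the uniform distribution on the $n$-tuples of distinct points with $\eta\{x_i\}=s_i$. These tuples form one $G_n$-orbit.

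\begin{lemma}\label{l:listing}
For admissible $n$ and $F\in\A^{\otimes n}$, there is $u\in\hA$ such that $u(\eta)=\Lambda_n(\eta)F$ and $\hL u(\eta)=\Lambda_n(\eta)\bL^sF$ for all $\eta\in\PP_s$.
\end{lemma}

\begin{proof}
M\"obius inversion over the partitions $\mathfrak p$ of $\{1,\dots,k\}$ gives, on all of $M^k$,
\[
\sum_{\sigma\in\mathfrak S_k}\prod_{i\le k}f_i(x_{\sigma(i)})=\sum_{\mathfrak p}\prod_{B\in\mathfrak p}(-1)^{|B|-1}(|B|-1)!\sum_{j\le k}\prod_{i\in B}f_i(x_j).
\]
Apply this to each class of equal masses. The $G_n$-average $\bar F$ of $F$ is then a polynomial in sums $\sum_{i:s_i=m}f(x_i)$ with $f\in\A$. On $\PP_s$ such a sum equals $(\varphi\otimes f)^\star$, if $\varphi(m)=1/m$ and $\varphi$ vanishes at the other masses. The resulting $u$ has $U_s=\bar F$. Finally, $\bL^s$ commutes with $G_n$.
\end{proof}

\subsection{Well-posedness}
\begin{proof}[Proof of Theorem~\ref{t:A}]
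Condition \eqref{eq:NC} says that, at each fixed time, the $X^i_t$ are almost surely distinct. In that case the free massive system satisfies $u(\mu_t)=U_s(X_t)$ and $\hL u(\mu_t)=\bL^sU_s(X_t)$ almost surely for each $t$. By Fubini's theorem it is a solution. Now let $\mu$ be any solution started at $\eta$.

\paragraph{Masses}
Let $u=(\varphi\otimes\one)^\star$. Since $\hL u=\hL(u^2)=0$, we have $\E(u(\mu_t)-u(\eta))^2=0$. Countably many $\varphi$ determine the masses of the atoms with their multiplicities. As the $s_i$ sum to one, $\mu_t\in\PP_s$ almost surely for each $t$.

\paragraph{Positions}
Fix $r\ge0$ and $B\in\F_r$ of positive probability. By Lemma~\ref{l:listing}, the measures $\rho_t:=\E[\Lambda_n(\mu_{r+t})\mid B]$ solve the forward equation for $\bL^s$. Lemma~\ref{l:forward} gives
\begin{equation}\label{eq:markov}
\E[\Lambda_n(\mu_{r+t})\mid\F_r]=\Lambda_n(\mu_r)\,\bP^s_t .
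\end{equation}
The measures $\E\Lambda_n(\zeta)$, for all admissible $n$, determine the law of a random element $\zeta$ of $\PP_s$. Thus \eqref{eq:markov} expresses the conditional law of $\mu_{r+t}$ given $\F_r$ in terms of $\mu_r$, in the same way for all solutions. This proves uniqueness.

For $r=0$, the left-hand side of \eqref{eq:markov} is carried by tuples of distinct points. Hence so is the right-hand side, which is \eqref{eq:NC}.
\end{proof}

\begin{remark}\label{r:compare}
Under \cite[Ass.~2.18]{DS24}, the algebra of test functions is dense in $C_0(M)$ and invariant under $L$ and its semigroup. It is therefore a core of a Feller generator. Ultracontractivity gives \eqref{eq:NC}. It also makes $\one=P_t\one$ a uniform limit of functions in $C_0(M)$. So $M$ is compact, and the algebra may be taken unital as in \cite{DS24}. Hence Theorem~\ref{t:A} applies.
\end{remark}

\begin{remark}
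In \cite[Dfn.~4.4]{DS24} the martingale property is imposed only on the generators $(\varphi\otimes f)^\star$ of $\hA$. One must also prescribe their brackets, or test against products as we do. Indeed, on $\T^d$ with $d\ge2$ and distinct masses, the particles $x_i+\sqrt{2/s_i}\,B_t$, driven by a single Brownian motion $B$, give these functions the correct drift. They also preserve $\mathcal Q_\pi$.
\end{remark}

\subsection{Essential self-adjointness}\label{ss:esa}
\begin{proof}[Proof of Corollary~\ref{c:esa}]
Identify $L^2(\mathcal Q_\pi)$ with the functions in $L^2(\pi\otimes\nu^{\otimes\N})$ that depend only on $\sum_is_i\delta_{x_i}$. The product semigroup of the particles is symmetric, strongly continuous, and preserves this subspace. Its generator there extends $\hL$. It therefore suffices to show that any $v\in L^2(\mathcal Q_\pi)$ orthogonal to $(1-\hL)\hA$ vanishes.

Polynomials in the $(\varphi\otimes\one)^\star$ are dense in $L^2(\pi)$, and multiplication by them commutes with $\hL$. So, for each $u\in\hA$,
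\[
\int v(s,x)\,(1-\hL)u(s,x)\dd\nu^{\otimes\N}(x)=0\qquad\text{for $\pi$-a.e.\ }s .
\]
Choose a countable unital $\mathbb Q$-subalgebra $\A'\subset\A$ whose span is a core for $L$. Choose also countably many $\varphi$ that suffice to isolate any mass of any sequence. For almost every $s$, the identity then holds for all polynomials built from these.

Fix such an $s$ and an admissible $n$. The conditional expectation of $v(s,\cdot)$ given $x_1,\dots,x_n$ is $G_n$-invariant. By the proof of Lemma~\ref{l:listing}, it is orthogonal to $(1-\bL^s)\A'^{\otimes n}$. This space is dense in $L^2(\nu^{\otimes n})$, because $\bL^s$ is non-positive and essentially self-adjoint on the tensor product of cores \cite[Thm.~VIII.33]{RS80}. Hence $v(s,\cdot)=0$.
\end{proof}

\begin{remark}
The corollary applies to $L=\Delta-x\cdot\nabla$ on $\R^d$, which is not ultracontractive. Here the constant test function is not needed: replacing $\one$ by cut-offs $\psi(\cdot/k)$ approximates $u$ and $\hL u$ boundedly and pointwise. This identifies the Ornstein--Uhlenbeck process of \cite[\S3.5.3]{DS24} as a free massive system, as was expected there.
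\end{remark}

\section{Fragmenting massive systems: particle representation}\label{s:frag}
In this section and the next we work under Assumption~\ref{a:manifold}. Functions with compact support are extended by zero to $\widehat M$.

\subsection{Collisions}
\begin{lemma}\label{l:nomeet}
Let $Y,Y'$ be continuous adapted $\widehat M$-valued processes, and let $a,a'\ge0$ be progressively measurable. Suppose that, for $f,h\in C_c^\infty(M)$,
\[
f(Y_t)-\int_0^ta_rLf(Y_r)\dd r\qquad\text{and}\qquad h(Y'_t)-\int_0^ta'_rLh(Y'_r)\dd r
\]
are local martingales whose covariation is carried by $\{t:Y_t=Y'_t\}$. Then, almost surely, for all $r\le t$: if $Y_t=Y'_t$ and $Y([r,t])\subset M$, then $Y=Y'$ on $[r,t]$.
\end{lemma}

\begin{proof}
Let $\dist$ be the Riemannian distance. Cover $M$ by countably many relatively compact open sets $U$, of diameter at most one, such that $\dist^2$ is smooth near $\bar U\times\bar U$. Off the diagonal of $U\times U$ we have, in either variable, $|\nabla\dist|=1$ and $L\dist\ge1/\dist-C$ for some $C=C_U$. This is where $d\ge2$ is used. The function
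\[
G(\varrho):=\int_\varrho^1\frac{e^{Cv}}v\dd v
\]
is non-negative and decreasing on $(0,1]$. It satisfies $G(0+)=\infty$ and $G''+(1/\varrho-C)G'=0$. Hence $LG(\dist)\le0$ in either variable.

Fix a rational $q$, and suppose that $Y_q\ne Y'_q$ both lie in $U$. Let $\sigma$ be the first later time at which the processes meet or one of them leaves $U$. By It\^o's formula, $G(\dist(Y,Y'))$ is a non-negative local supermartingale on $[q,\sigma)$. It is thus almost surely bounded there, so the processes do not meet at $\sigma$.

Taking the union over $q$ and $U$, almost surely no interval on which $Y\ne Y'$ ends with a meeting in $M$. This is the assertion.
\end{proof}

\subsection{Atomicity at almost every time}
\begin{lemma}\label{l:atomic}
If $\mu$ is a distributional solution, then almost surely $\mu_t$ is purely atomic for almost every $t$.
\end{lemma}

\begin{proof}
Let $\mu^{\mathrm a}_t$ and $\mu^{\mathrm c}_t$ be the atomic and atomless parts. For symmetric $k\in C_c^\infty(M^2)$, set $k^{\mathrm{diag}}(x):=k(x,x)$ and $\Gamma_{12}k(x):=g^{ab}\partial_{x_a}\partial_{y_b}k(x,y)|_{y=x}$, where $g$ is the metric. Then $\mu_t^{\otimes2}k$ is a semimartingale with drift
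\[
2\iint L_1k\dd N_{\mu_t}\dd\mu_t+2\mu_t(\Gamma_{12}k).
\]
Its martingale part has bracket at most $8t\|\nabla_1k\|_\infty^2$. For sums of tensor products this is It\^o's formula. The general case follows by $C^2$-approximation with supports in a fixed compact set, using \eqref{eq:int}.

We have $Lk^{\mathrm{diag}}=2(L_1k)^{\mathrm{diag}}+2\Gamma_{12}k$. Separating the contribution of $y=x$, the drift becomes
\begin{equation}\label{eq:drift}
2\iint_{x\ne y}L_1k\dd N_{\mu_t}\dd\mu_t+\mu^{\mathrm a}_t(Lk^{\mathrm{diag}})+2\mu^{\mathrm c}_t(\Gamma_{12}k).
\end{equation}
For a test function $\psi$ supported in a chart, take
\[
k_\eps(x,y):=\eps^2\,\psi(x)\psi(y)\,e^{-|x-y|^2/2\eps^2}.
\]
As $\eps\to0$, the functions $k_\eps$, $\nabla_1k_\eps$ and $Lk_\eps^{\mathrm{diag}}$ tend to zero uniformly. The functions $L_1k_\eps$ are uniformly bounded, have a common compact support, and tend to zero off the diagonal. By \eqref{eq:int} and dominated convergence, the time integral of the first term in \eqref{eq:drift} tends to zero. Finally, $\Gamma_{12}k_\eps\to\psi^2\sum_ag^{aa}$ uniformly. Therefore
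\[
\int_0^t\mu^{\mathrm c}_r\Big(\psi^2\sum_ag^{aa}\Big)\dd r=0\qquad\text{almost surely}.
\]
Countably many $\psi$ give the claim.
\end{proof}

\subsection{From solutions to particles}
\begin{proposition}\label{p:lift}
Every distributional solution has the law of a fragmenting massive system which, almost surely, also satisfies
\begin{equation}\label{eq:freq}
m^i_t=\lim_n\tfrac1n\#\{j\le n:Y^j_t=Y^i_t\}\qquad\text{for all $i$ and $t$}.
\end{equation}
\end{proposition}

\begin{proof}
We use the following elementary fact. Suppose that the blocks $B$ of a partition of $\N$ have asymptotic frequencies $|B|$ with sum one. If $(\zeta_j)$ is bounded and constant on blocks, then
\begin{equation}\label{eq:blocks}
\tfrac1n\sum_{j\le n}\zeta_j\longrightarrow\sum_B|B|\,\zeta_B .
\end{equation}

\paragraph{Step 1: a time change}
Let $(K_j)$ be compact sets whose interiors exhaust $M$. Choose $c_j>0$ so that $c_j\int_0^jN_{\mu_t}(K_j)\dd t>2^{-j}$ has probability at most $2^{-j}$. Set
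\[
w(\eta):=\Big(1+\sum_jc_jN_\eta(K_j)\Big)^{-1}\in[0,1].
\]
By the Borel--Cantelli lemma, $\theta_t:=\int_0^tw(\mu_r)^{-1}\dd r$ is finite. It is absolutely continuous and strictly increasing to infinity. Let $\tau$ be its inverse and $\bar\mu_r:=\mu_{\tau_r}$. Then $\tau_r=\int_0^rw(\bar\mu_v)\dd v$.

The process $\bar\mu$ satisfies \eqref{eq:mart} with drift and bracket densities multiplied by $w(\bar\mu_r)$. These densities are bounded, because
\begin{equation}\label{eq:w}
w(\eta)\,N_\eta(K_j)\le1/c_j .
\end{equation}
By Lemma~\ref{l:atomic} and the absolute continuity of $\theta$, the measure $\bar\mu_r$ is purely atomic for almost every $r$.

\paragraph{Step 2: a forward equation}
Choose $(f_l)\subset C_c^\infty(M)$ such that every test function is a $C^2$-limit of functions $f_l$ with a common compact support. The map $(f_l)_l$ embeds $\widehat M$ in $\R^\N$. Set
\[
I^{k,l}_r:=\int_0^re^{-kv}\,\bar\mu_vf_l\dd v\quad(k,l\ge1),\qquad\rho_r:=\E\big[\delta_{I_r}\otimes\bar\mu_r^{\otimes\N}\big].
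\]
We view $\rho_r$ as a law on a countable product of lines, with the bounded coordinates $I^{k,l}$ and $f_l(y_i)$. It is narrowly continuous in $r$.

For $y\in M^\N$, let $\EM(y)$ be the narrow limit of $\frac1n\sum_{i\le n}\delta_{y_i}$, when it exists. For $\eta^{\otimes\N}$-almost every $y$ we have $\EM(y)=\eta$. Writing $\eta=\EM(y)$, define an operator $\mathcal K=\sum b^\alpha\partial_\alpha+\sum a^{\alpha\beta}\partial_\alpha\partial_\beta$ as follows. The coordinate $I^{k,l}$ has drift $e^{-kr}\eta f_l$ and no second-order terms. The coordinates $f_l(y_i)$ have
\[
b^{(i,l)}=w(\eta)\frac{Lf_l(y_i)}{\eta\{y_i\}},\qquad a^{(i,l),(j,l')}=w(\eta)\one_{\{y_i=y_j\}}\frac{\Gamma(f_l,f_{l'})(y_i)}{\eta\{y_i\}} .
\]
Undefined expressions are set to zero. The matrix $a$ is non-negative definite. By \eqref{eq:w}, each coefficient is bounded in $L^1(\rho_r)$, uniformly in $r$.

For purely atomic $\eta$,
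\[
\int\frac{Lf(x)}{\eta\{x\}}\dd\eta(x)=N_\eta(Lf),\qquad\iint\one_{\{x=y\}}\frac{\Gamma(f,h)(x)}{\eta\{x\}}\dd\eta(x)\dd\eta(y)=\eta\Gamma(f,h).
\]
A monomial in the coordinates has the form $p=q(I)\prod_{i\le n}h_i(y_i)$, where each $h_i$ is a product of functions $f_l$. Apply It\^o's formula to $q(I_r)\prod_i\bar\mu_rh_i$. By the two identities, its drift is the integral of $\mathcal K_rp$ against $\delta_{I_r}\otimes\bar\mu_r^{\otimes\N}$. Its martingale part has bounded bracket density. Taking expectations,
\[
\rho_rp=\rho_0p+\int_0^r\rho_v\mathcal K_vp\dd v .
\]

Lemma~\ref{l:super} now gives a continuous solution of the martingale problem for $\mathcal K$ with marginals $\rho_r$. We write it as $(J,Y^1,Y^2,\dots)$. The $Y^i$ are continuous in $\widehat M$, since the image of $\widehat M$ is closed. We use the usual augmentation of the natural filtration.

\paragraph{Step 3: recovering the solution}
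We have
\[
J^{k,l}_r=\int_0^re^{-kv}\,\EM(Y_v)f_l\dd v ,
\]
and $J_\infty$ has the law of $I_\infty$. By uniqueness of Laplace transforms, $\bar\mu\mapsto I_\infty$ is a continuous injection on the Polish space $C([0,\infty);\PP)$. It therefore has a Borel inverse on its Borel image. Applying this inverse to $J_\infty$ gives a continuous process $\tilde\mu$ with the law of $\bar\mu$. Uniqueness of Laplace transforms also gives $\tilde\mu_r=\EM(Y_r)$ for almost every $r$, almost surely.

By Fubini's theorem, $Y_r\sim\E\bar\mu_r^{\otimes\N}$, and the law of large numbers, there is a deterministic countable dense set $D\subset(0,\infty)$ with the following property. Almost surely, for all $r\in D$:
\begin{itemize}
\item $Y_r\in M^\N$, and $\tilde\mu_r=\EM(Y_r)$ is purely atomic;
\item the atoms of $\tilde\mu_r$ are the points $Y^i_r$;
\item the mass of each atom is the frequency of the indices located there.
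\end{itemize}
In particular $\tilde\mu$ is adapted. Moreover, \ref{F3} holds with $\mathrm dr$ replaced by $w(\tilde\mu_r)\dd r$. This is immediate for the $f_l$, and extends to all test functions by \eqref{eq:w}. So Lemma~\ref{l:nomeet} applies to each pair $Y^i,Y^j$.

\paragraph{Step 4: no particle visits infinity}
Fix $i$ and $r\in D$. Suppose that $Y^i$ visits $\infty$ before time $r$, and let $r_*<r$ be the last such time. By Lemma~\ref{l:nomeet}, every $j$ with $Y^j_r=Y^i_r$ satisfies $Y^j=Y^i$ on $(r_*,r]$. Comparing frequencies,
\[
\tilde\mu_v\{Y^i_v\}\ge\tilde\mu_r\{Y^i_r\}>0,\qquad v\in D\cap(r_*,r].
\]
The family $(\tilde\mu_v)_{v\le r}$ is compact, hence tight. So all its atoms of at least this mass lie in one compact subset of $M$. This contradicts $Y^i_{r_*}=\infty$.

\paragraph{Step 5: the genealogy}
By Step~4 and Lemma~\ref{l:nomeet}, two particles that coincide at some time coincide at all earlier times. Fix $r\in D$, and partition $\N$ according to the positions at time $r$. Each block $B$ has a common path $Y^B$ on $[0,r]$. The frequencies $|B|$ are positive and sum to one. By \eqref{eq:blocks},
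\[
\tilde\mu_v=\sum_B|B|\,\delta_{Y^B_v}
\]
for $v\in D\cap[0,r]$. Both sides are continuous in $v$, so the identity holds on all of $[0,r]$. This proves \ref{F1}, \ref{F2} and \eqref{eq:freq} for $\tilde\mu$.

Finally, $\int_0^rw(\tilde\mu_v)\dd v$ is continuous and strictly increasing to infinity, because $\tilde\mu$ has the law of $\bar\mu$. Change time by its inverse. This turns $\tilde\mu$ into a process with the law of $\mu$, preserves the pathwise properties, and yields \ref{F3}.
\end{proof}

\subsection{From particles to solutions}
Given a fragmenting massive system, set $s^i_t:=m^i_t$ if $Y^i_t\notin\{Y^j_t:j<i\}$, and $s^i_t:=0$ otherwise. By \ref{F1} and \ref{F2},
\begin{equation}\label{eq:anc}
\mu_r=\sum_is^i_t\,\delta_{Y^i_r},\qquad r\le t .
\end{equation}
Each set $\{r:Y^i_r=Y^j_r\}$ is a closed initial interval, possibly empty. Hence $m^i$ is non-increasing and left-continuous, and $s^i$ is adapted, left-continuous and of finite variation.

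\begin{proof}[Proof of Theorem~\ref{t:B}]
One inclusion is Proposition~\ref{p:lift}. For the other, take a fragmenting massive system satisfying \eqref{eq:int}, and let $\mu^n_t:=\sum_{i\le n}s^i_t\delta_{Y^i_t}$. This is the restriction of $\mu_t$ to $\{Y^1_t,\dots,Y^n_t\}$. By \eqref{eq:anc}, for $r\le t$,
\[
\sum_{i\le n}s^i_t\,\delta_{Y^i_r}\le\mu^n_r .
\]
Consequently
\[
\Big|\sum_{i\le n}(s^i_t-s^i_r)f(Y^i_r)\Big|\le\|f\|_\infty\big(\mu^n_r(M)-\mu^n_t(M)\big).
\]
Sum this over a partition of $[0,t]$ and refine the partition. The Stieltjes integral $\sum_{i\le n}\int_0^tf(Y^i)\dd s^i$ is then bounded by $\|f\|_\infty(1-\mu^n_t(M))$, which tends to zero as $n\to\infty$. Integration by parts and \ref{F3} give
\[
\mu^n_tf-\mu^n_0f=\sum_{i\le n}\int_0^ts^i_r\dd M^{i,f}_r+\int_0^tN_{\mu^n_r}(Lf)\dd r+o(1).
\]
Indices with positive $s^i_r$ occupy distinct points. So the stochastic integrals are orthogonal, with brackets $2\int_0^ts^i_r\Gamma(f)(Y^i_r)\dd r$. Their sum converges in $L^2$ to a continuous martingale with bracket $2\int_0^t\mu_r\Gamma(f)\dd r$. The drift converges by \eqref{eq:int}.
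\end{proof}

\section{Fragmenting massive systems: existence and uniqueness}\label{s:EU}
This section proves Theorem~\ref{t:C}.

\subsection{Existence}
\begin{proof}[Proof of $(i)$ and $(ii)$]
We treat the two directions separately, and then the three special cases.

\paragraph{Sufficiency and non-uniqueness}
By Lemma~\ref{l:nomeet}, the particles of a free massive system never meet. It is therefore a fragmenting massive system, with repeated labels if it is finite. The sum in \eqref{eq:E} is the expectation of the integral in \eqref{eq:int}. Thus \eqref{eq:E} makes it a solution, by Theorem~\ref{t:B}.

For $\alpha\in(0,\frac12]$, replace the first particle by two independent ones, of masses $\alpha s_1$ and $(1-\alpha)s_1$, both started at $x_1$. They are almost surely apart at each rational time $t>0$, hence at all positive times by Lemma~\ref{l:nomeet}. This is again a fragmenting massive system satisfying \eqref{eq:int}. Different $\alpha$ give different values of $H(\mu_t)$.

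\paragraph{Necessity}
Suppose that a solution exists, and represent it by Proposition~\ref{p:lift}. Then $\eta=\sum_is_i\delta_{x_i}$ is purely atomic. Fix $t>0$ and $\psi\in C_c^\infty(M)$ with $0\le\psi\le1$. Set
\[
g_i:=\int_0^{t/s_i}P_v\psi(x_i)\dd v .
\]
We must show that $\sum_is_ig_i<\infty$.

Let $A^j_r:=\int_0^r\mathrm dv/m^j_v$. On the event $\{Y^j_0=x_i\}\in\F_0$ we have $m^j\le s_i$. So $A^j$ reaches $t/s_i$ at a stopping time $\sigma_j\le t$. Put
\[
\zeta_j:=\int_0^{\sigma_j}\psi(Y^j_r)\dd A^j_r\in[0,t/s_i].
\]
The function $u(a,x):=\int_0^{t/s_i-a}P_v\psi(x)\dd v$ is smooth and bounded on $[0,t/s_i]\times M$, and satisfies $\partial_au+Lu=-\psi$. By \ref{F3}, the process
\[
u(A^j_r,Y^j_r)+\int_0^r\psi(Y^j_v)\dd A^j_v ,
\]
stopped at $\sigma_j$, is a bounded martingale on this event. It starts at $g_i$ and ends at $\zeta_j$.

Particles starting at distinct atoms never coincide, so their martingales are orthogonal. Therefore, for $i\ne k$,
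\begin{align*}
\E[\zeta_j\mid\F_0]&=g_i&&\text{on }\{Y^j_0=x_i\},\\
\E[\zeta_j\zeta_l\mid\F_0]&=g_ig_k&&\text{on }\{Y^j_0=x_i,\ Y^l_0=x_k\}.
\end{align*}
The variable $\zeta_j$ depends on $j$ only through $Y^j_t$. By \eqref{eq:freq} and \eqref{eq:blocks},
\[
T_i:=\sum_{j:\,Y^j_0=x_i}s^j_t\,\zeta_j=\lim_n\frac1n\sum_{j\le n}\zeta_j\one_{\{Y^j_0=x_i\}},\qquad0\le T_i\le t .
\]
Bounded convergence and \eqref{eq:freq} at time zero give $\E T_i=s_ig_i$ and $\E T_iT_k=s_ig_is_kg_k$ for $i\ne k$. Hence
\[
\operatorname{Var}\sum_{i\le n}T_i\le t\sum_{i\le n}s_ig_i .
\]
If $\sum_is_ig_i=\infty$, Chebyshev's inequality gives $\sum_iT_i=\infty$ almost surely. This is impossible, since \eqref{eq:anc} and \eqref{eq:int} give
\[
\sum_iT_i\le\int_0^t\sum_js^j_t\,\frac{\psi(Y^j_r)}{m^j_r}\dd r=\int_0^tN_{\mu_r}\psi\dd r<\infty .
\]

\paragraph{The three cases}
For a transient diffusion, $\sup_x\int_0^\infty P_v(x,K)\dd v$ is finite. So \eqref{eq:E} follows from $\sum_is_i=1$.

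On a closed manifold, take $K=M$. Every term of the sum then equals $t$.

On $\R^2$, the Gaussian kernel gives $P_v(x,K)\le C_K/(1+|x|^2+v)$ for all $v$. For the closed unit ball $K$, it gives $P_v(x,K)\ge c/v$ when $v\ge1+|x|^2$. For that ball, and for every compact set as regards the upper bound, we get
\[
c\log^+\frac T{1+|x|^2}\le\int_0^TP_v(x,K)\dd v\le C_K\log\Big(1+\frac T{1+|x|^2}\Big).
\]
Take $T=t/s_i$ and $x=x_i$, multiply by $s_i$, and sum.
\end{proof}

\subsection{Uniqueness}
\begin{proof}[Proof of $(iii)$]
In a free massive system particles do not meet, so $H(\mu_t)$ is constant. Thus $(a)$ implies $(b)$ and $(c)$.

Conversely, represent $\mu$ as a fragmenting massive system. By \eqref{eq:anc},
\[
H(\mu_r)=\sum_{i,j}s^i_ts^j_t\,\one_{\{Y^i_r=Y^j_r\}},\qquad r\le t .
\]
This is a non-increasing function of $r$ that moves only by jumps. Under either $(b)$ or $(c)$ it is almost surely constant. Then particles that coincide at time zero coincide forever, and all the $m^i$ are constant.

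Condition on $(\mu_0,Y_0)$, and select for each atom of $\mu_0$ the least index located there. By \ref{F3} and It\^o's formula, any finitely many of the selected particles solve the martingale problem for the corresponding operator $\bL^s$. By \ref{K2} they are independent copies of $W$, run at speeds $1/s_i$. This is $(a)$.
\end{proof}

\section{Principal values: flexibility}\label{s:PV}
Let $M=\T^d$, of volume one, with $d\ge2$, and let $L=\Delta$. Let $(e_l)$ be the real orthonormal trigonometric basis, with $\Delta e_l=-\lambda_le_l$. We work in the space $\mathcal H$ of distributions with finite norm
\[
\|R\|^2:=\sum_l(1+\lambda_l)^{-d-3}R(e_l)^2 .
\]
For a continuous $\mathcal H$-valued process $R$, set
\[
\ucp R:=\sum_{T\ge1}2^{-T}\,\E\Big[1\wedge\sup_{t\le T}\|R_t\|\Big].
\]
This is subadditive and metrizes ucp convergence.

\subsection{Fast particles}
A \emph{control} is an adapted process $u$ that is constant on the intervals $[jh,(j+1)h)$, for some deterministic $h>0$. Its values must lie in a bounded subset of a finite-dimensional space of trigonometric polynomials with mean zero.

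\begin{lemma}\label{l:control}
Let $R$ be a continuous adapted $\mathcal H$-valued process with $R_0=0$ and $R_t(\one)=0$. Then $R$ is a ucp limit of processes $\int_0^\cdot\Delta u_r\dd r$, where the $u$ are controls.
\end{lemma}

\begin{proof}
First project $R$ onto finitely many modes. Next, interpolate the projection linearly on a fine grid, with a delay of one step. The result has the form $\int_0^\cdot\Delta u_r\dd r$ with $u$ adapted. Finally, replace $u_r$ by zero whenever its norm exceeds a large constant. Each of the three operations causes an arbitrarily small error.
\end{proof}

\begin{lemma}\label{l:fast}
Let $u$ be a control with $|u|\le\frac12$, and let $\beta$ be a $d$-dimensional Brownian motion. For $\kappa>0$, let $X$ solve
\[
\mathrm dX_t=\sqrt{2\kappa/(1+u_t(X_t))}\dd\beta_t
\]
from a fixed point. Then $\int_0^\cdot\Delta\delta_{X_r}\dd r\to\int_0^\cdot\Delta u_r\dd r$ in ucp as $\kappa\to\infty$.
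\end{lemma}

\begin{proof}
The function $\varrho_r:=1+u_r$ is a probability density. Fix $l$, and let $\phi_r$ be the mean-zero solution of
\[
\Delta\phi_r=\varrho_r\Big(e_l-\int e_l\varrho_r\Big).
\]
It is bounded in $C^1$, uniformly in time and in the sample point. The generator $\kappa\varrho_r^{-1}\Delta$ of $X$ maps $\phi_r$ to $\kappa(e_l-\int e_l\varrho_r)$. Apply It\^o's formula to $\phi_r(X_r)/\kappa$ on each grid interval. With Doob's inequality this gives
\[
\E\sup_{t\le T}\Big|\int_0^t\Big(e_l(X_r)-\int e_l\varrho_r\Big)\dd r\Big|^2=O(1/\kappa).
\]
The left-hand side is also bounded uniformly in $l$ and $\kappa$. Multiply by the summable weights $\lambda_l^2(1+\lambda_l)^{-d-3}$ and use dominated convergence.
\end{proof}

\subsection{The iteration}
\begin{proof}[Proof of Theorem~\ref{t:D}]
Write $\eta=\eta^{\mathrm c}+\sum_{i\ge1}s_i\delta_{x_i}$, with $\eta^{\mathrm c}$ atomless. Take independent $d$-dimensional Brownian motions $B^i,\beta^i$. Take also an independent $\mathcal H$-valued Wiener process $M^0$ with $[M^0(f)]_t=2t\,\eta^{\mathrm c}\Gamma(f)$.

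For continuous adapted paths $X^i$ started at $x_i$, define $\mathcal H$-valued processes by
\begin{align*}
M^i_t(f)&:=\sqrt{2s_i}\int_0^t\nabla f(X^i_r)\cdot\mathrm dB^i_r,&C^i_t&:=\int_0^t\Delta\delta_{X^i_r}\dd r,\\
D^i_t&:=s_i(\delta_{X^i_t}-\delta_{x_i})-M^i_t,&R^m&:=-M^0+\sum_{i\le m}(D^i-C^i).
\end{align*}
The $M^i$ are orthogonal. Whatever the paths, Doob's inequality gives, for finite $J\subset(m,\infty)$,
\begin{equation}\label{eq:tail}
\ucp{\sum_{i\in J}D^i}\le\omega(m):=C\Big(\sum_{i>m}s_i\Big)^{1/2},
\end{equation}
with $C$ depending only on $d$. We shall choose the paths so that $R^m\to0$.

\paragraph{Choice of the paths}
Set $n_0:=n$ and $X^i\equiv x_i$ for $i\le n$. Suppose that $X^1,\dots,X^{n_k}$ have been chosen. By Lemma~\ref{l:control}, there is a control $u$ such that $U:=\int_0^\cdot\Delta u_r\dd r$ satisfies
\[
\ucp{R^{n_k}-U}\le2^{-k}.
\]
Choose an integer $p\ge\max\{1,2\sup|u|\}$, and set $n_{k+1}:=n_k+p$. For $n_k<i\le n_{k+1}$, let $X^i$ be given by Lemma~\ref{l:fast}, with control $u/p$ and noise $\beta^i$. Take $\kappa$ so large that
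\[
\ucp{C^i-U/p}\le2^{-k}/p .
\]
Together with \eqref{eq:tail}, this yields, for $0\le q\le p$,
\[
\ucp{R^{n_k+q}-(1-q/p)R^{n_k}}\le2^{1-k}+\omega(n_k).
\]
Taking $q=p$ shows that $R^{n_k}\to0$. Taking general $q$ then shows that $R^m\to0$ along all integers.

\paragraph{Verification}
Set $\mu_t:=\eta^{\mathrm c}+\sum_is_i\delta_{X^i_t}$. The $X^i$ are time-changed Brownian motions with orthogonal noises, started at distinct points. By Lemma~\ref{l:nomeet} they never meet. So the atoms of $\mu_t$ have masses $s_i$, and $H(\mu_t)$ is constant. This gives $(i)$, and $(ii)$ holds by construction.

The drift truncated at $\eps$ is $\sum_{i:s_i>\eps}C^i$. Since $R^m\to0$, it converges in ucp to
\[
\mu_t-\mu_0-\sum_{i\ge0}M^i_t .
\]
Tested against $f$, the last sum is a continuous martingale with bracket $2\int_0^t\mu_r\Gamma(f)\dd r$. Hence $\mu$ is a principal-value solution.
\end{proof}

\appendix
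\section{Superposition in countably many coordinates}
Trevisan's theorem \cite[Thm.~2.5]{Tre16} concerns operators $\sum b^\alpha\partial_\alpha+\sum a^{\alpha\beta}\partial_\alpha\partial_\beta$ on $\R^n$ with Borel time-dependent coefficients and $a\ge0$. Suppose that a narrowly continuous curve of probability measures $\rho_r$ solves the forward equation on $[0,T]$, and that $\int_0^T\rho_r(|a|+|b|)\dd r<\infty$. Then the $\rho_r$ are the marginals of a continuous solution of the martingale problem.

The extension to $\R^\N$ by cylindrical approximation is known; see \cite{LSZ23}. We include a proof of the case we need.

\begin{lemma}\label{l:super}
Let $(\rho_r)_{r\ge0}$ be a narrowly continuous curve of probability measures on a product of countably many compact intervals. Let $\mathcal K=\sum b^\alpha\partial_\alpha+\sum a^{\alpha\beta}\partial_\alpha\partial_\beta$ have Borel coefficients, with $a$ symmetric and non-negative definite. Suppose that each coefficient is $\rho_r\dd r$-integrable on bounded time intervals, and that
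\[
\rho_rp=\rho_0p+\int_0^r\rho_v\mathcal K_vp\dd v
\]
for every polynomial $p$. Then there is a continuous process $Z$ with marginals $\rho_r$ such that $p(Z_r)-\int_0^r\mathcal K_vp(Z_v)\dd v$ is a martingale for every polynomial $p$.
\end{lemma}

\begin{proof}
For $\alpha,\beta\le n$, replace the coefficients by their conditional expectations given $(r,z_1,\dots,z_n)$ under $\rho_r(\mathrm dz)\dd r$. Call the resulting operator $\mathcal K^n$. The projection of $\rho$ to the first $n$ coordinates solves its forward equation, first for polynomials and then for $C^2$ functions by approximation. Trevisan's theorem gives a process $Z^n$ on $[0,n]$. Extend it as a constant to later times and to the other coordinates.

Fix a coordinate and a time $T$. The drift and bracket densities of this coordinate of $Z^n$ are distributed as conditional expectations of fixed integrable functions. They are therefore uniformly integrable on $\Omega\times[0,T]$. Their expected integrals over $[\sigma,(\sigma+\delta)\wedge T]$ tend to zero with $\delta$, uniformly in $n$ and in the stopping time $\sigma\le T$. By Aldous' criterion the continuous processes $Z^n$ are tight. Any limit $Z$ has marginals $\rho_r$.

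Fix a polynomial $p$ and $\eps>0$. Choose a bounded continuous function $q$, depending on time and finitely many coordinates, with
\[
\int_0^T\rho_r|\mathcal K_rp-q_r|\dd r<\eps .
\]
For large $n$ the same bound holds with $\mathcal K^n$ in place of $\mathcal K$, since conditional expectation is an $L^1$-contraction. Let $r<r'\le T$, and let $\Phi$ be a continuous functional of finitely many coordinates of the path up to time $r$, with $|\Phi|\le1$. Then, for large $n$,
\[
\Big|\E\Big[\Phi(Z^n)\Big(p(Z^n_{r'})-p(Z^n_r)-\int_r^{r'}q_v(Z^n_v)\dd v\Big)\Big]\Big|\le\eps .
\]
This bound passes to $Z$. Replacing $q$ by $\mathcal Kp$ costs at most another $\eps$. Let $\eps\to0$.
\end{proof}

\end{document}
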